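\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The Dirichlet-conormal problem]{The Dirichlet-conormal problem via energy decay near the interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of H.~Dong and Z.~Li on the mixed Dirichlet-conormal problem in Reifenberg flat domains, with an interface close to a Lipschitz graph in $m$ variables: solvability in $W^{1,p}$, and the $L^q$ estimate for the non-tangential maximal function of the gradient. Both follow from one elementary bound on the energy near the interface. The proof also enlarges the ranges. For every $m$ it gives $3/2<p<3$ and the optimal range $1<q<2$. For $m=0$ it gives $4/3<p<4$, as before.
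\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the mixed boundary value problem
\begin{equation}\label{eq-mixed}
\begin{cases}
Lu-\lambda u=f+D_if_i&\text{in }\Omega,\\
Bu=f_in_i+g_\cN&\text{on }\cN,\\
u=g_\cD&\text{on }\cD
\end{cases}
\end{equation}
in a domain $\Omega\subset\bR^d$, $d\ge2$. The non-empty sets $\cD$ and $\cN$ partition $\p\Omega$, their interface is $\Gamma=\overline\cD\cap\overline\cN$, and
\[
Lu=D_i(a_{ij}D_ju+b_iu)+\hat b_iD_iu+cu,\qquad Bu=(a_{ij}D_ju+b_iu)n_i .
\]
The lower order coefficients are bounded by $K$, and $A=(a_{ij})$ satisfies
\begin{equation}\label{eq-ell}
A=A^T,\qquad \Lambda|\xi|^2\le A\xi\cdot\xi\le\Lambda^{-1}|\xi|^2 .
\end{equation}
The change of boundary condition limits the regularity of $u$. The standard example is $\operatorname{Im}\sqrt z$ in the upper half-plane. Near the origin, its gradient is neither in $L^4$ of the domain nor in $L^2$ of the boundary.

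In smooth domains, sharp Sobolev and Besov estimates are due to Shamir \cite{Sh} and Savar\'e \cite{Sav}. Choi, Dong, and Li \cite{CDL} obtained $W^{1,p}$ solvability for $4/3<p<4$ when $\p\Omega$ and $\Gamma$ are Reifenberg flat. Dong and Li \cite{DL} then allowed $\Gamma$ to be close to a Lipschitz graph in $m$ variables, for $\frac{2(m+2)}{m+3}<p<\frac{2(m+2)}{m+1}$.

Non-tangential estimates for the mixed problem were asked for by Kenig \cite{K}. For the Laplacian in Lipschitz domains, Ott and Brown \cite{OB} and Taylor, Ott, and Brown \cite{TOB} proved them in $L^q$ for $q$ near $1$. Brown and Croyle \cite{BC} reached $q<\frac d{d-1}$ in $C^{1,1}$ domains, and the second theorem of \cite{DL} gives $q<\frac{m+2}{m+1}$. Dong and Ulmer \cite{DU} recently treated variable coefficients, recovering the same range for the Laplacian. All of these results rest on a Hardy space endpoint estimate, as does the $W^{2,p}$ theory of \cite{KL}.

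We reprove both theorems of \cite{DL} from one observation: the energy of a solution within distance $t$ of the interface is $O(t^\alpha)$ for every $\alpha<1$. On a half space this takes a few lines, and compactness transfers it to $\Omega$ at any fixed ratio of scales. A stopping time argument then gives the first theorem. A linear recursion for averages of $|u|$ along $\Gamma$ gives the second, independently of the first.

This replaces the Besov embedding, Gehring's lemma, and the cut-off and reflection construction of \cite{DL}. It also removes the appeals to the $W^{1,p}$ theory of the pure problems, to Shen's real variable theorem, and to the existence and uniqueness theorem of \cite{TOB}, with its Green functions and Hardy spaces. Besides textbook tools, we quote only the Sobolev inequalities and extension property of Reifenberg flat domains, and the classical theory of the pure problems for the Laplacian. Since no Sobolev embedding is applied to the gradient, the exponents no longer deteriorate as $m$ grows. The ranges we obtain appear to be new for $p$ when $m\ge2$ and for $q$ when $m\ge1$.

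Several ingredients are borrowed. The domain variation in Section \ref{sec-half} is Savar\'e's \cite{Sav}, and \cite{BC} noted that it allows a Lipschitz interface. Approximation by compactness in Reifenberg flat domains follows Byun and Wang \cite{BW}. The level set argument is that of Caffarelli and Peral \cite{CP}, in the form given by Acerbi and Mingione \cite{AM}. The use of the pure problems on Whitney balls comes from \cite{OB}, and the recursion is an iteration of Campanato type. For uniqueness we test with a bounded function of the solution, a device familiar from equations with $L^1$ data \cite{BG}.

Section \ref{sec-main} states the results and Section \ref{sec-half} treats the half space. Sections \ref{sec-W1p} and \ref{sec-ntm} contain the proofs of the two theorems.

\section{Setting and main results}\label{sec-main}

We write $x=(x^1,x^2,x'')$ and
\[
\Omega_r(x)=\Omega\cap B_r(x),\qquad \Delta_r(x)=\p\Omega\cap B_r(x),\qquad \delta(x)=\dist(x,\Gamma).
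\]
Functions on $\Omega$, and their gradients, are extended by zero. The average of $f$ over $E$ is $(f)_E$, and $p'=p/(p-1)$. The hypotheses are those of \cite{DL}.

\begin{assumption}[$M$-Lipschitz]\label{a-lip}
For each $x_0\in\p\Omega$, after a rigid motion, $\Omega_{R_0}(x_0)$ is the part of $B_{R_0}(x_0)$ above the graph of an $M$-Lipschitz function.
\end{assumption}

\begin{assumption}[$\gamma$-flat]\label{a-flat}
For each $x_0\in\p\Omega$ and $R\le R_1$ there are orthonormal coordinates with origin $x_0$ in which
\[
B_R\cap\{x^1>\gamma R\}\subset\Omega_R\subset\{x^1>-\gamma R\}.
\]
\end{assumption}

\begin{assumption}[$(\gamma,m)$-flat separation]\label{a-sep}
Here $0\le m\le d-2$. If $x_0\in\Gamma$, the above coordinates can be chosen so that
\[
\Delta_R\cap\{x^2>\phi+\gamma R\}\subset\cD,\qquad \Delta_R\cap\{x^2<\phi-\gamma R\}\subset\cN,
\]
for some $M$-Lipschitz function $\phi$ of $(x^3,\dots,x^{m+2})$, with $\phi=0$ if $m=0$.
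\end{assumption}

\begin{assumption}[$\theta$-BMO]\label{a-bmo}
For $x\in\overline\Omega$ and $r\le R_1$, we have $(|A-(A)_{\Omega_r(x)}|)_{\Omega_r(x)}\le\theta$.
\end{assumption}

Let $W^{1,p}_\cD$ be the closure in $W^{1,p}(\Omega)$ of $C_c^\infty(\bR^d\setminus\overline\cD)$. When $g_\cN=g_\cD=0$, a solution of \eqref{eq-mixed} is a function $u\in W^{1,p}_\cD$ such that, for all $\zeta\in W^{1,p'}_\cD$,
\begin{equation}\label{eq-weak}
\int_\Omega(a_{ij}D_ju+b_iu)D_i\zeta-\big(\hat b_iD_iu+(c-\lambda)u\big)\zeta=\int_\Omega f_iD_i\zeta-f\zeta .
\end{equation}
The sign condition $L1\le0$ means that
\begin{equation}\label{eq-sign}
\int_\Omega(-b_iD_i\zeta+c\zeta)\le0\quad\text{for all non-negative }\zeta\in C_c^\infty(\bR^d\setminus\overline\cD).
\end{equation}
Put $U=|Du|+\sqrt\lambda|u|$ and $F=\sum_i|f_i|+|f|/\sqrt\lambda$. Let $p_*=pd/(p+d)$ if $p>d/(d-1)$, and let $p_*>1$ be arbitrary otherwise. Finally, set
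\[
P=4\quad\text{if }m=0,\qquad P=3\quad\text{if }m\ge1 .
\]
Since $P\ge\frac{2(m+2)}{m+1}$, the next theorem contains the first theorem of \cite{DL}.

\begin{theorem}\label{thm-A}
Let $P'<p<P$. There are $\gamma_0,\theta_0>0$, depending on $(d,p,M,\Lambda)$, such that Assumptions \ref{a-flat}--\ref{a-bmo} with $\gamma=\gamma_0$ and $\theta=\theta_0$ imply the following.

{\rm(i)} If $\lambda>\lambda_0(d,p,M,\Lambda,R_1,K)$ and $f,f_i\in L^p(\Omega)$, then \eqref{eq-weak} has a unique solution $u\in W^{1,p}_\cD$, and $\|U\|_{L^p}\le C(d,p,M,\Lambda)\|F\|_{L^p}$.

{\rm(ii)} If $\Omega$ is bounded, $L1\le0$, $\lambda=0$, $f_i\in L^p(\Omega)$, and $f\in L^{p_*}(\Omega)$, then \eqref{eq-weak} has a unique solution $u\in W^{1,p}_\cD$. It satisfies $\|u\|_{W^{1,p}}\le C(\sum_i\|f_i\|_{L^p}+\|f\|_{L^{p_*}})$ with $C$ independent of the data.
\end{theorem}

\begin{remark}
Condition \eqref{eq-sign} is the one in \cite{CDL}. In \cite{DL} it is printed with $\zeta\in C_c^\infty(\Omega)$, and under that reading (ii) is false. Indeed, let $\Omega$ be smooth and let $\cN$ be a flat disc with outer normal $-e_1$. Take $A=I$, $b=-\hat b=\nu e_1$, and $c=0$. Then $L=\Delta$ and $Bu=\p_nu-\nu u$, so uniqueness fails when $\nu$ is the minimum of $\int_\Omega|Du|^2/\int_\cN u^2$ over $W^{1,2}_\cD$.
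\end{remark}

For inhomogeneous data, $\Omega$ is Lipschitz and $\sigma$ is its surface measure. Let $N(v)(x)$ be the supremum of $|v|$ over the cone $\{y\in\Omega:|y-x|\le(1+\beta)\dist(y,\p\Omega)\}$. Consider
\begin{equation}\label{eq-Lq}
\Delta u=0\text{ in }\Omega,\quad \p_nu=g_\cN\text{ on }\cN,\quad u=g_\cD\text{ on }\cD,\quad N(Du)\in L^q(\p\Omega),
\end{equation}
where boundary values are non-tangential limits a.e. As in \cite{TOB,BC}, $W^{1,q}(\cD)$ is the space of restrictions of functions in $W^{1,q}(\p\Omega)$, with the quotient norm. The proof in \cite{DL} also starts from such an extension of $g_\cD$.

\begin{theorem}\label{thm-B}
Let $\Omega$ be bounded and satisfy Assumption \ref{a-lip}, and let $1<q<2$. There is $\gamma_1=\gamma_1(d,q,M)>0$ such that, under Assumptions \ref{a-flat} and \ref{a-sep} with $\gamma=\gamma_1$, problem \eqref{eq-Lq} has a unique solution for all $g_\cN\in L^q(\cN)$ and $g_\cD\in W^{1,q}(\cD)$. Moreover,
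\[
\|N(Du)\|_{L^q(\p\Omega)}\le C\big(\|g_\cN\|_{L^q(\cN)}+\|g_\cD\|_{W^{1,q}(\cD)}\big),
\]
where $C=C(d,q,M,R_0,R_1,\diam\Omega)$.
\end{theorem}

\section{Solutions on a half space}\label{sec-half}

Fix $h\le0$, a constant matrix $A_0$ satisfying \eqref{eq-ell}, and an $M$-Lipschitz function $\phi(x'')$, which is constant if $m=0$. Put
\[
H=\{x^1>h\},\quad H_r=H\cap B_r,\quad \cD_0=\{x^1=h,\ x^2\ge\phi\},\quad \omega(x)=|x^2-\phi(x'')|.
\]
Neither $\p H$ nor the edge $\Gamma_0$ of $\cD_0$ has to meet $B_3$, so the interior, Dirichlet, and conormal cases are included.

We call $v\in W^{1,2}(H_3)$ a \emph{model solution} if it has zero trace on $\cD_0\cap B_3$ and
\begin{equation}\label{eq-model}
\int_{H_3}A_0Dv\cdot D\zeta=0\quad\text{for all }\zeta\in C_c^\infty(B_3\setminus\cD_0).
\end{equation}
Then \eqref{eq-model} holds for every $\zeta\in W^{1,2}(H_3)$ that has zero trace on $\cD_0$ and vanishes near $\p B_3$. Indeed, for small $t>0$ the translate $\zeta(\cdot+te_2)$ has zero trace on a neighborhood of $\cD_0$ in $\p H$, so it is a limit of smooth test functions.

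\begin{theorem}\label{thm-half}
Let $v$ be a model solution with $\|v\|_{W^{1,2}(H_3)}\le1$, and let $0<\alpha<1$ and $2<p_1<P$. Then for all $t,\kappa>0$,
\begin{equation}\label{eq-half}
\int_{H_1\cap\{\omega\le t\}}|Dv|^2\le Ct^\alpha,\qquad \int_{H_1\cap\{|Dv|\ge\kappa\}}|Dv|^2\le C\kappa^{2-p_1},
\end{equation}
where $C=C(d,M,\Lambda,\alpha,p_1)$.
\end{theorem}

\begin{proof}
\emph{First estimate.} Take $\eta\in C_c^\infty(B_3)$ with $\eta\ge0$ and $\eta=1$ on $B_2$. For small $t>0$, the map $\Phi(x)=x+t\eta(x)e_2$ is a diffeomorphism of $H_3$ with $D\Phi=I+O(t)$ and $\Phi(\cD_0)\subset\cD_0$. Hence $v\circ\Phi-v$ is a test function. With $Q(w)=\int_{H_3}A_0Dw\cdot Dw$, the symmetry of $A_0$ and a change of variables give
\[
Q(v\circ\Phi-v)=Q(v\circ\Phi)-Q(v)\le Ct .
\]
Let $V=\chi Dv$, where $\chi\in C_c^\infty(B_{3/2})$ equals $1$ on $B_1$. It follows that
\[
\|V(\cdot+te_2)-V\|_{L^2(H)}\le C|t|^{1/2}\quad\text{for all }t\in\bR,
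\]
the bound being trivial when $|t|$ is not small.

Let $e(t)$ be the $L^2$ norm of $V$ on $H\cap\{\omega\le t\}$. The slab $\{\omega\le3t\}$ consists of the slab $\{\omega\le t\}$ and its translates by $\pm2te_2$. Therefore $e(3t)\ge\sqrt3\,(e(t)-C\sqrt t)$, that is,
\[
\frac{e(t)}{\sqrt t}\le\frac{e(3t)}{\sqrt{3t}}+C .
\]
Since $e$ is bounded, iteration gives $e(t)\le C\sqrt t\log(3/t)$ for $t\le1$. This proves the first estimate.

\emph{Second estimate.} It suffices to show that
\begin{equation}\label{eq-point}
|Dv|\le C\big(1+\omega^{-1/(P-2)}\big)\quad\text{in }H_1 .
\end{equation}
Indeed, for large $\kappa$ this gives $\omega\le C\kappa^{2-P}$ wherever $|Dv|\ge\kappa$, and the first estimate applies with $\alpha=(p_1-2)/(P-2)$.

The substitution $x\mapsto A_0^{-1/2}x$ changes distances by bounded factors. It turns \eqref{eq-model} into the Laplace equation on a half space, with the Neumann condition off $\cD_0$. In the new variables the even reflection of $|v|$ is subharmonic, so $|v|\le C$ in $H_2$. Let $x\in H_1$ and $r=c\min\{1,\dist(x,\Gamma_0)\}$ with $c$ small. Odd or even reflection extends $v$ to a solution in $B_r(x)$, so
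\begin{equation}\label{eq-grad}
|Dv(x)|\le Cr^{-1}\sup_{H\cap B_r(x)}|v| .
\end{equation}
As $\dist(x,\Gamma_0)\ge\omega(x)/(1+M)$, this proves \eqref{eq-point} when $P=3$.

If $m=0$, then $\Gamma_0$ is affine. Fix a point of $\Gamma_0\cap B_{3/2}$. In the new variables, take it as the origin, with $H=\{x^1>0\}$ and $\cD_0=\{x^1=0,\,x^2\ge0\}$. Write $x^2+ix^1=\rho e^{i\vartheta}$ and set
\[
w=|x|^2-d\,(x^1)^2+2d\sqrt\rho\,\sin(\vartheta/2).
\]
This function is harmonic and satisfies the Neumann condition off $\cD_0$. Also $w\ge|x|^2$ in the unit half ball, because $x^1\le2\rho\sin(\vartheta/2)$. By the maximum principle, $|v|\le Cw\le C|x|^{1/2}$ in a half ball of fixed small radius. So the supremum in \eqref{eq-grad} is at most $C\sqrt r$, which proves \eqref{eq-point} when $P=4$.
\end{proof}

\section{Proof of Theorem \ref{thm-A}: energy decay in $\Omega$}\label{sec-W1p}

Both theorems will be deduced from the following version of Theorem \ref{thm-half} in $\Omega$. It is essential that $C_0$ does not depend on $\kappa$.

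\begin{proposition}\label{prop-key}
Let $0<\alpha<1$ and $2<p_1<P$. There is $C_0=C_0(d,M,\Lambda,\alpha,p_1)$, and for each $\kappa\ge1$ there is $\varepsilon=\varepsilon(\kappa,d,M,\Lambda,\alpha,p_1)>0$, with the following property.

Suppose that Assumptions \ref{a-flat}--\ref{a-bmo} hold with $\gamma,\theta\le\varepsilon$. Let $x_0\in\overline\Omega$, $r\le R_1/24$, and $\mu>0$, and center all balls at $x_0$. Let $u\in W^{1,2}_\cD$ satisfy
\begin{equation}\label{eq-principal}
\int_\Omega ADu\cdot D\zeta=\int_\Omega g_iD_i\zeta+g\zeta
\end{equation}
for all $\zeta\in W^{1,2}_\cD$ supported in $B_{3r}$, where
\[
(|Du|^2)_{B_{15r}}\le\mu^2,\qquad \Big(\sum_ig_i^2+r^2g^2\Big)_{B_{3r}}\le\varepsilon^2\mu^2 .
\]
Then
\begin{align}
\int_{\Omega_r\cap\{|Du|>\kappa\mu\}}|Du|^2&\le C_0\kappa^{2-p_1}\mu^2r^d,\label{eq-key1}\\
\int_{\Omega_r\cap\{\delta<r/\kappa\}}|Du|^2&\le C_0\kappa^{-\alpha}\mu^2r^d.\label{eq-key2}
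\end{align}
\end{proposition}

From now on $\gamma$ is below a small constant depending on $d$. Then $\Omega$ is a $W^{1,p}$ extension domain \cite{LMS}.

\subsection{Geometry and a Poincar\'e inequality}

\begin{lemma}\label{lem-geo}
Let $x_0\in\overline\Omega$ and $r\le R_1/6$.

{\rm(a)} If $\delta(x_0)\ge5r$, then $\Delta_r(x_0)$ is contained in $\cD$ or in $\cN$.

{\rm(b)} There are orthonormal coordinates with origin $x_0$, a number $h$, and an $M$-Lipschitz function $\phi(x'')$, constant if $m=0$, such that $|h|+|\phi(0)|\le Cr$ and
\begin{gather*}
B_r\cap\{x^1>h+6\gamma r\}\subset\Omega_r\subset\{x^1>h-6\gamma r\},\\
\Delta_r\cap\{x^2>\phi+6\gamma r\}\subset\cD,\qquad\Delta_r\cap\{x^2<\phi-6\gamma r\}\subset\cN .
\end{gather*}
\end{lemma}

\begin{proof}
(a) Suppose that $x\in\cD$ and $y\in\cN$ lie in $B_r(x_0)$. By Assumption \ref{a-flat} at $x$ with $R=2|x-y|$, some boundary point is within $4\gamma|x-y|$ of their midpoint. Replacing $x$ or $y$ by it, we obtain a new pair in $\cD\times\cN$ at distance at most $\frac23|x-y|$. Repeating this, the pairs converge to a point of $\Gamma$ within $2|x-y|$ of $x$. So $\delta(x_0)<5r$.

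(b) If $\delta(x_0)<5r$, use Assumption \ref{a-sep} at a nearest point of $\Gamma$ with $R=6r$. Otherwise take $\phi=\pm2r$ according to (a). Then use Assumption \ref{a-flat} with $R=2r$ at a point of $\Delta_r$, or take $h=-2r$ if $\Delta_r$ is empty.
\end{proof}

For $1<s<d$ put $s^*=sd/(d-s)$. We quote the local Sobolev--Poincar\'e inequality in Reifenberg flat domains \cite[Theorem 3.5]{CDK}: for $y\in\p\Omega$ and $R\le R_1/4$,
\begin{equation}\label{eq-SP}
\|u-(u)_{\Omega_R(y)}\|_{L^{s^*}(\Omega_R(y))}\le C(d,s)\|Du\|_{L^s(\Omega_{2R}(y))}.
\end{equation}
The following consequence is essentially \cite[Corollary 3.2]{CDL}.

\begin{lemma}\label{lem-poi}
Let $u\in W^{1,2}_\cD$, $x\in\overline\Omega$, and $r\le R_1/8$. There is a constant $\bar u$ such that
\[
\|u-\bar u\|_{L^{s^*}(\Omega_r(x))}\le C(d,s,M)\|Du\|_{L^s(\Omega_{5r}(x))}.
\]
If $B_r(x)$ meets $\cD$, one can take $\bar u=0$.
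\end{lemma}

\begin{proof}
The case $B_r(x)\subset\Omega$ is classical. Otherwise apply \eqref{eq-SP} with $R=2r$ at a point $y\in\Delta_r(x)$, chosen in $\cD$ if possible. If $y\in\cD$, Lemma \ref{lem-geo}(b) at $y$ gives a boundary point $z$ near $(r/2)e_2$ with $\Delta_{cr}(z)\subset\cD$, where $c=1/(8+8M)$. In $B_{cr}(z)$ the zero extension of $u$ is weakly differentiable and vanishes on a fixed fraction of the ball. So the $L^{s^*}$ norm of $u$ there is at most $C\|Du\|_{L^s(B_{cr}(z))}$. This bounds the mean in \eqref{eq-SP}.
\end{proof}

If $\Omega$ is bounded, chaining finitely many balls gives
\begin{equation}\label{eq-global}
\|u\|_{L^{s^*}(\Omega)}\le C(d,s,M,R_1,\diam\Omega)\|Du\|_{L^s(\Omega)},\qquad u\in W^{1,2}_\cD .
\end{equation}

\subsection{Compactness and proof of Proposition \ref{prop-key}}

We may assume that $x_0=0$ and $r=\mu=1$. Fix $\kappa$, and consider any sequence of data $\Omega^k,\cD_k,A_k,u_k$ satisfying the hypotheses with $\varepsilon=\varepsilon_k\to0$. It suffices to show that \eqref{eq-key1} and \eqref{eq-key2} hold along a subsequence, with a constant $C_0$ depending only on the stated parameters.

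Use the coordinates of Lemma \ref{lem-geo}(b) in $B_3$. Along a subsequence, $h_k\to h\le0$, $\phi_k\to\phi$ uniformly on $B_3$, and $(A_k)_{\Omega^k_3}\to A_0$. Extend $A_k$ by $A_0$ outside $\Omega^k$, so that $A_k\to A_0$ boundedly and in measure on $B_3$.

Subtract from $u_k$ the constant of Lemma \ref{lem-poi}, which is zero if $\cD_k$ meets $B_3$. Then $\zeta u_k$ is a test function for each $\zeta\in C_c^\infty(B_3)$. Choosing $s<2$ with $s^*>2$, we also see that $u_k$ is bounded in $L^{s^*}(B_3)$. A compact subset of $B_3\setminus\p H$ eventually lies in $\Omega^k$ if it is in $H$, and outside $\Omega^k$ if it is outside $H$. By Rellich's theorem and the $L^{s^*}$ bound, along a subsequence,
\[
u_k\to v\ \text{ and }\ Du_k\rightharpoonup Dv\ \text{ in }L^2(B_3),\qquad \|v\|_{W^{1,2}(H_3)}\le C,
\]
with $v$ and $Dv$ extended by zero. It follows that $A_kDu_k\rightharpoonup A_0Dv$.

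\emph{The limit is a model solution.} Each $\zeta\in C_c^\infty(B_3\setminus\cD_0)$ is a test function for large $k$, which gives \eqref{eq-model}. In a small ball around a point of $B_3\cap\cD_0\setminus\Gamma_0$, the boundary $\p\Omega^k$ eventually lies in $\cD_k$. There the zero extension of $Du_k$ is the gradient of the zero extension of $u_k$. The same is then true of $v$, so $v$ has zero trace on $\cD_0\cap B_3$.

\emph{The gradients converge strongly.} Let $0\le\zeta\in C_c^\infty(B_3)$ equal $1$ on $B_1$. Testing with $\zeta u_k$, and \eqref{eq-model} with $\zeta v$, we get
\begin{align*}
\int\zeta A_kDu_k\cdot Du_k&=-\int u_kA_kDu_k\cdot D\zeta+o(1)\\
&\longrightarrow-\int vA_0Dv\cdot D\zeta=\int\zeta A_0Dv\cdot Dv .
\end{align*}
Expanding the square gives $\int\zeta A_k(Du_k-Dv)\cdot(Du_k-Dv)\to0$. Thus $Du_k\to Dv$ in $L^2(B_1)$.

By Lemma \ref{lem-geo}(b), $\Gamma_k\cap B_3\subset\{|x^2-\phi_k|\le18\gamma_k\}$. Hence, for large $k$, the set $B_1\cap\{\delta_k<1/\kappa\}$ lies in $\{\omega\le(2+M)/\kappa\}$. The upper limits of the left sides of \eqref{eq-key1} and \eqref{eq-key2} are therefore at most the integrals of $|Dv|^2$ over $H_1\cap\{|Dv|\ge\kappa\}$ and $H_1\cap\{\omega\le(2+M)/\kappa\}$. Theorem \ref{thm-half} bounds these as required. \qed

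\subsection{Level set argument}

In this subsection $2<p<P$.

\begin{lemma}\label{lem-zero}
Let $s=2$ or $s=p$, let $F\in L^s\cap L^p$, and let $u\in W^{1,s}_\cD$ solve \eqref{eq-weak}. If $\lambda\ge C(K+K^2)$, then $\sqrt\lambda\|u\|_{L^p}\le C\|F\|_{L^p}$, where $C=C(d,p,\Lambda)$.
\end{lemma}

\begin{proof}
Let $w=\min\{|u|,k\}$ and test with $uw^{p-2}\in W^{1,s'}_\cD$. Its gradient is $w^{p-2}Du$ times a factor between $1$ and $p-1$. Young's inequality absorbs the lower order terms and leaves
\[
\lambda\int w^p\le\int w^{p-2}U^2\le C\int w^{p-2}F^2\le C\|w\|_{L^p}^{p-2}\|F\|_{L^p}^2 .
\]
Since $w\in L^p$, we can divide and let $k\to\infty$.
\end{proof}

\begin{proposition}\label{prop-Lp}
There are $\gamma_0,\theta_0,\lambda_0$, with the dependence stated in Theorem \ref{thm-A}, such that for $\lambda>\lambda_0$ and $F\in L^2\cap L^p$, every solution $u\in W^{1,2}_\cD$ of \eqref{eq-weak} satisfies $\|U\|_{L^p}\le C(d,p,M,\Lambda)\|F\|_{L^p}$.
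\end{proposition}

\begin{proof}
Let $G=F+\sqrt\lambda|u|$. By Lemma \ref{lem-zero}, it suffices to prove $\|Du\|_{L^p}\le C\|G\|_{L^p}$. For $\lambda\ge K+K^2$, equation \eqref{eq-weak} has the form \eqref{eq-principal} with
\[
|g_i|\le CG,\qquad |g|\le C\sqrt\lambda\,G+CK|Du| .
\]
Fix $p_1\in(p,P)$ and $\alpha=1/2$. Let $\kappa\ge1$ be chosen below, and take $\gamma_0=\theta_0=\varepsilon$ from Proposition \ref{prop-key}. Put $E=|Du|^2+T^2G^2$. We claim that if $T$ and $\lambda_0$ are large, then for balls centered in $\Omega$ and \emph{every} $r>0$,
\begin{equation}\label{eq-claim}
(E)_{B_{15r}}\le\mu^2\quad\text{implies \eqref{eq-key1}}.
\end{equation}
If $r\sqrt\lambda\le1$, then $r\le R_1/24$ and
\[
\Big(\sum_ig_i^2+r^2g^2\Big)_{B_{3r}}\le C\big(T^{-2}+K^2/\lambda\big)\mu^2\le\varepsilon^2\mu^2,
\]
so Proposition \ref{prop-key} applies. If $r\sqrt\lambda>1$, Caccioppoli's inequality gives $\int_{B_r}|Du|^2\le C\int_{B_{2r}}G^2\le CT^{-2}\mu^2r^d$, which is enough. This proves \eqref{eq-claim}, with $T$ independent of $K$ and $R_1$.

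Write $I_f(\mu)=\int_{\{f>\mu\}}f^2$. Almost every point of $\{|Du|>\kappa\mu\}$ is the center of a largest ball on which $E$ has average $\mu^2$, and on larger concentric balls the average is smaller. By Vitali's lemma, there are disjoint balls $B^j$ of this kind such that the $5B^j$ cover almost all of the set. Applying \eqref{eq-claim} on each $5B^j$ gives $I_{|Du|}(\kappa\mu)\le C\kappa^{2-p_1}\mu^2\sum_j|B^j|$. On the other hand,
\[
\mu^2|B^j|=\int_{B^j}E\le\int_{B^j\cap\{|Du|>\mu/2\}}|Du|^2+\int_{B^j\cap\{TG>\mu/2\}}T^2G^2+\tfrac12\mu^2|B^j| .
\]
Hence, with $C$ independent of $\kappa$,
\[
I_{|Du|}(\kappa\mu)\le C\kappa^{2-p_1}\big(I_{|Du|}(\mu/2)+I_{TG}(\mu/2)\big).
\]
Let $J(S)=\int_0^SI_{|Du|}(\mu)\mu^{p-3}d\mu$. This is finite and increases to $\|Du\|_{L^p}^p/(p-2)$. Multiplying the last inequality by $\mu^{p-3}$ and integrating over $(0,S)$ gives
\[
J(\kappa S)\le C\kappa^{p-p_1}\big(J(\kappa S)+\|TG\|_{L^p}^p\big).
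\]
Choose $\kappa$ with $C\kappa^{p-p_1}\le1/2$, and let $S\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}

(i) For $p=2$, use the Lax--Milgram lemma. Let $p>2$. Uniqueness follows from Lemma \ref{lem-zero} with $s=p$. For existence we may assume by approximation that $F\in L^2\cap L^p$. The solution $u\in W^{1,2}_\cD$ then satisfies the estimate by Proposition \ref{prop-Lp}, and it remains to check that $u\in W^{1,p}_\cD$.

Apply Lemma \ref{lem-poi}, with $s^*=p$, on a boundedly overlapping family of balls centered on $\cD$. With H\"older's inequality this gives
\[
r^{-1}\|u\|_{L^p(\{\dist(\cdot,\cD)<r\})}\le C\|Du\|_{L^p(\{\dist(\cdot,\cD)<Cr\})}\to0\quad\text{as }r\to0 .
\]
Cutting off, we see that $u$ is a $W^{1,p}$ limit of functions vanishing near $\overline\cD$. These belong to $W^{1,p}_\cD$ by the extension property.

By the Hahn--Banach theorem, every bounded functional on $W^{1,p'}_\cD$ has the form of the right side of \eqref{eq-weak}, and its norm relative to $\|U\|_{L^{p'}}$ is comparable to the infimum of $\|F\|_{L^p}$. So (i) says that $L-\lambda:W^{1,p}_\cD\to(W^{1,p'}_\cD)^*$ has a uniformly bounded inverse. The adjoint operator has the same form as $L$, so the case $p<2$ follows by duality.

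(ii) By (i) and Rellich's theorem, $L$ and $L^*$ are Fredholm of index zero for all exponents between $p$ and $p'$. The operator $L$ is injective on $W^{1,2}_\cD$ by the usual argument \cite[Theorem 8.1]{GT}, which we recall. Suppose that $Lu=0$ and $0\le k<\sup u$. Test with $v=(u-k)^+$ and apply \eqref{eq-sign} to $uv$ to get $\|Dv\|_{L^2}\le C\|v\|_{L^2(\{Dv\ne0\})}$. By \eqref{eq-global}, $|\{Dv\neq0\}|$ is bounded below independently of $k$. This is impossible as $k\uparrow\sup u$. So $u\le0$, and likewise $u\ge0$.

Thus $L$, and hence $L^*$, is invertible for the exponent $2$. Since $\Omega$ is bounded, both are injective, hence invertible, for the exponent $\max\{p,p'\}$. Duality gives the exponent $\min\{p,p'\}$. Finally, $L^{p_*}\subset(W^{1,p'}_\cD)^*$ by the Sobolev embedding. \qed

\section{Inhomogeneous boundary data}\label{sec-ntm}

\subsection{Notation and classical estimates}

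The aperture affects only constants, so we fix a large $\beta=\beta(d,M)$. Let $N_r$ be the maximal function over cones truncated at distance $r$ from the vertex. Let $\cM$ be the Hardy--Littlewood maximal operator on $\p\Omega$, and let $t_0$ be a small multiple, depending on $(d,M)$, of $\min\{R_0,R_1\}$. We use three standard facts. In the last two, $x\in\p\Omega$, $r\le30t_0$, and the constants depend only on $(d,M)$.

\begin{enumerate}
\item[(F1)] Let $1<q\le2$. The pure Dirichlet problem with data in $W^{1,q}(\p\Omega)$, and the pure Neumann problem with mean zero data in $L^q(\p\Omega)$, have solutions with $\|N(Du)\|_{L^q}$ bounded by the norm of the data. For $L^2$ Neumann data this is the $W^{1,2}$ solution. If $u$ is harmonic and $N(Du)\in L^1$, then $u$ and $Du$ have non-tangential limits a.e., and Green's formula can be justified on smooth subdomains approaching $\p\Omega$ non-tangentially. See \cite{JK,V,DK,K}.

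\item[(F2)] If $v\in W^{1,2}(\Omega)$ solves the homogeneous mixed problem for $\Delta$ weakly in $B_{2r}(x)$, then
\[
(|Dv|^2)^{1/2}_{B_r(x)}\le Cr^{-d-1}\int_{\Omega_{2r}(x)}|v| .
\]
This combines Caccioppoli's inequality with Moser's local bound; see \cite[Section 3]{TOB}.

\item[(F3)] There is $C_1\ge1$ such that, if $v\in W^{1,2}(\Omega)$ is harmonic and either $v=0$ or $\p_nv=0$ on all of $\Delta_{C_1r}(x)$, then
\[
\int_{\Delta_r(x)}N_r(Dv)^2\le Cr^{-1}\int_{\Omega_{C_1r}(x)}|Dv|^2 .
\]
This is the local form of the $L^2$ estimate of \cite{JK}; see \cite[Lemmas 4.4 and 4.8]{OB}.
\end{enumerate}

Let $g\in L^2(\p\Omega)$ vanish on $\cD$, and let $u\in W^{1,2}_\cD$ be the solution of
\begin{equation}\label{eq-g}
\int_\Omega Du\cdot D\zeta=\int_{\p\Omega}g\zeta\,d\sigma
\end{equation}
for all $\zeta\in W^{1,2}_\cD$. For $x\in\p\Omega\setminus\Gamma$ put
\[
\rho(x)=\frac{\min\{\delta(x),t_0\}}{20C_1},\qquad u^\sharp(x)=\sup_{r\ge\rho(x)}r^{-d-1}\int_{\Omega_r(x)}|u| .
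\]
The function $u^\sharp$ records the scales at which the interface is visible from $x$. At smaller scales only one boundary condition is present.

\subsection{A recursion along the interface}

\begin{proposition}\label{prop-sharp}
Let $1<q<2$. If $\gamma\le\gamma_1(d,q,M)$, then $\sigma(\Gamma)=0$ and $\|u^\sharp\|_{L^q(\p\Omega)}\le C\|g\|_{L^q(\p\Omega)}$, with $C$ as in Theorem \ref{thm-B}.
\end{proposition}

The data are handled by a crude $L^1$ bound.

\begin{lemma}\label{lem-L1}
Let $z\in\Gamma$ and $r\le60t_0$. Let $W$ be the space of functions in $W^{1,2}_\cD$ that vanish outside $B_r(z)$, and let $w\in W$ satisfy \eqref{eq-g} for all $\zeta\in W$. Then
\[
\|w\|_{L^1(\Omega)}\le C(d,M)\,r^2\|g\|_{L^1(\Delta_{2r}(z))} .
\]
Also $\|u\|_{L^1(\Omega)}\le C\|g\|_{L^1(\p\Omega)}$, with $C$ as in Theorem \ref{thm-B}.
\end{lemma}

\begin{proof}
Let $\xi\in W$ solve $\int D\xi\cdot D\zeta=\int\zeta\operatorname{sgn}w$ for all $\zeta\in W$. Testing with $(\pm\xi-k)^+$ and using Lemma \ref{lem-poi} gives
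\[
\|(\pm\xi-k)^+\|_{L^1}\le C|\{\pm\xi>k\}|^{1+2/d},\qquad k\ge0 .
\]
By Stampacchia's iteration \cite{St}, $|\xi|\le Cr^2$. Now use $\int|w|=\int Dw\cdot D\xi=\int g\xi\,d\sigma$. The proof for $u$ is the same, with \eqref{eq-global} in place of Lemma \ref{lem-poi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-sharp}]
Since $q<2$, we can fix $\alpha\in(0,1)$ with
\[
\nu:=1-q+\alpha q/2>0 .
\]
Let $\tau\le1/300$ be chosen below. Take $\gamma_1=\min\{\tau,\varepsilon\}$, where $\varepsilon$ comes from Proposition \ref{prop-key} with $\kappa=1/(150\tau)$, $\Lambda=1$, and $p_1=5/2$. Let $t_k=\tau^kt_0$, and let $Z_k$ be a maximal $t_k$-separated subset of $\Gamma$. For $z\in Z_k$ put
\[
X_k(z)=t_k^{-d-1}\int_{\Omega_{60t_k}(z)}|u|,\qquad G_k(z)=t_k^{1-d}\int_{\Delta_{120t_k}(z)}|g|,
\]
and let $E_k=t_k^{d-1}\sum_{z\in Z_k}X_k(z)^q$.

\emph{Step 1: one change of scale.} In this step $C=C(d,q,M)$ does not depend on $\tau$. Fix $z\in Z_k$, and write $t=t_k$ and $Y=Z_{k+1}\cap B_t(z)$. By Assumptions \ref{a-flat} and \ref{a-sep}, the $\tau t$-separated set $Y$ lies within $2\tau t$ of a $(d-2)$-dimensional Lipschitz graph. So
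\begin{equation}\label{eq-count}
\#Y\le C\tau^{2-d}.
\end{equation}
Write $u=v+w$, with $w$ as in Lemma \ref{lem-L1} for $r=60t$. Then $v\in W^{1,2}_\cD$ solves the homogeneous problem in $B_{60t}(z)$. By (F2) and Lemma \ref{lem-L1},
\[
(|Dv|^2)^{1/2}_{B_{30t}(z)}\le\mu:=C\big(X_k(z)+G_k(z)\big).
\]
For $y\in Y$, let $V(y)$ be $X_{k+1}(y)$ with $v$ in place of $u$. The balls $B_{300\tau t}(y)$ have bounded overlap and lie in $B_{2t}(z)\cap\{\delta<300\tau t\}$. Lemma \ref{lem-poi}, followed by \eqref{eq-key2} with $r=2t$, gives
\[
\sum_{y\in Y}V(y)^2\le C(\tau t)^{-d}\sum_{y\in Y}\int_{\Omega_{300\tau t}(y)}|Dv|^2\le C\tau^{\alpha-d}\mu^2 .
\]
By H\"older's inequality and \eqref{eq-count},
\[
\tau^{d-1}\sum_{y\in Y}V(y)^q\le C\tau^{d-1}\,\tau^{(2-d)(1-q/2)}\,\tau^{(\alpha-d)q/2}\mu^q=C\tau^\nu\mu^q .
\]
By Lemma \ref{lem-L1}, $w$ contributes at most $C\tau^{-d-1}G_k(z)$ to $X_{k+1}(y)$. The sets $Y$ cover $Z_{k+1}$ as $z$ ranges over $Z_k$. Summing over $z$ and taking $\tau$ small, we obtain
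\begin{equation}\label{eq-rec}
E_{k+1}\le\tfrac12E_k+C_\tau\,t_k^{d-1}\sum_{z\in Z_k}G_k(z)^q .
\end{equation}

\emph{Step 2: summing over scales.} The sets
\[
S_k(z)=\Delta_{t_k/2}(z)\cap\{\delta\ge t_{k+1}\},\qquad k\ge0,\ z\in Z_k,
\]
are pairwise disjoint. The rest of $\Delta_{t_k/2}(z)$ is covered by the balls $B_{2t_{k+1}}(y)$, $y\in Y$. By \eqref{eq-count}, it has measure at most $C\tau t_k^{d-1}$. So for small $\tau$, which we now fix, $\sigma(S_k(z))\ge ct_k^{d-1}$. In the same way, $\sigma(\Gamma)\le Ct_k^{d-1}\#Z_k\le C(C\tau)^kt_0^{d-1}\#Z_0\to0$.

On $S_k(z)$ we have $G_k(z)\le C\cM g$. Summing \eqref{eq-rec} over $k$ and using Lemma \ref{lem-L1} for $E_0$ gives
\[
\sum_kE_k\le2E_0+C\int_{\p\Omega}(\cM g)^q\,d\sigma\le C\|g\|_{L^q}^q .
\]

\emph{Step 3: the bound for $u^\sharp$.} Let $x\in\p\Omega\setminus\Gamma$, $r\ge\rho(x)$, and $\ell=\max\{r,\delta(x)\}$. If $\ell\ge t_0$, then $r\ge ct_0$ and $r^{-d-1}\int_{\Omega_r(x)}|u|\le C\|u\|_{L^1}$. Otherwise $t_{k+1}\le\ell<t_k$ for some $k$. Then $r\ge ct_k$ and $x\in\Delta_{2t_k}(z)$ for some $z\in Z_k$, so the same quantity is at most $CX_k(z)$. Therefore
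\[
(u^\sharp)^q\le C\|u\|_{L^1}^q+C\sum_k\sum_{z\in Z_k}X_k(z)^q\,\mathbf 1_{\Delta_{2t_k}(z)} .
\]
Integrating, we get $\|u^\sharp\|_{L^q}^q\le C\|u\|_{L^1}^q+C\sum_kE_k\le C\|g\|_{L^q}^q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}

\emph{Existence.} Extend $g_\cD$ to $\p\Omega$ and subtract the solution of the pure Dirichlet problem given by (F1). This reduces the theorem to $g_\cD=0$. Suppose first that $g=g_\cN\in L^2$, and let $u$ solve \eqref{eq-g}.

Let $u_N$ solve the pure Neumann problem whose data equal $g$ on $\cN$ and a constant on $\cD$, chosen to make the mean zero. Since $\sigma(\cD)\ge ct_0^{d-1}$, the function $\Psi=\cM(N(Du_N))$ satisfies $\|\Psi\|_{L^q}\le C\|g\|_{L^q}$ by (F1).

The interior gradient estimate bounds $|Du|$ by $Cu^\sharp(x)$ on the part of the cone at $x$ outside $B_{\rho(x)}(x)$. Thus
\begin{equation}\label{eq-split}
N(Du)(x)\le Cu^\sharp(x)+N_{\rho(x)}(Du)(x).
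\end{equation}
By Besicovitch's theorem, cover $\p\Omega\setminus\Gamma$ by boundedly overlapping surface balls $\Delta^j=\Delta_{\rho_j}(x_j)$ with $\rho_j=\rho(x_j)$. On $\Delta^j$ we have $\rho\le2\rho_j$. By Lemma \ref{lem-geo}(a), $\Delta_{4C_1\rho_j}(x_j)$ lies in $\cD$ or in $\cN$. Write $\Omega^j=\Omega_{4C_1\rho_j}(x_j)$, and put $v=u$ in the first case and $v=u-u_N+(u_N)_{\Omega^j}$ in the second. Then $v$ satisfies a pure homogeneous boundary condition on that surface ball. By (F3) and (F2),
\[
\big(N_{2\rho_j}(Dv)^2\big)^{1/2}_{\Delta^j}\le C\rho_j^{-d-1}\int_{\Omega^j}|v|\le C\inf_{\Delta^j}(u^\sharp+\Psi).
\]
For the last step we used Poincar\'e's inequality for $u_N$ and the elementary bound $\int_{\Omega_r}|Du_N|\le Cr\int_{\Delta_{Cr}}N(Du_N)$. Since $q<2$ and $N(Du_N)\le\Psi$ a.e., it follows that
\[
\int_{\Delta^j}N_{2\rho_j}(Du)^q\le C\int_{\Delta^j}(u^\sharp+\Psi)^q .
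\]
Sum over $j$. By \eqref{eq-split} and Proposition \ref{prop-sharp},
\[
\|N(Du)\|_{L^q}\le C\|g\|_{L^q}.
\]
The non-tangential limit of $u$ is its trace, which vanishes on $\cD$. Green's formula and \eqref{eq-g} give $\p_nu=g$ a.e.\ on $\cN\setminus\Gamma$, and $\sigma(\Gamma)=0$. So $u$ solves \eqref{eq-Lq}.

For general $g\in L^q$, take $g_k\in L^2$ converging to $g$ in $L^q$. By Lemma \ref{lem-L1} and the estimate just proved, the solutions $u_k$ converge in $L^1(\Omega)$ to a harmonic function $u$, and $\|N(Du-Du_k)\|_{L^q}\to0$. The estimate and the boundary conditions pass to the limit.

\emph{Uniqueness.} Let $u$ solve \eqref{eq-Lq} with zero data. Let $O_j\uparrow\Omega$ be the smooth subdomains of \cite[Theorem 1.12]{V}. Their boundaries converge to $\p\Omega$ non-tangentially, with bounded Jacobians, and the normals and Jacobians converge a.e. By Green's formula and dominated convergence, with majorant $CN(Du)$,
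\[
\int_{O_j}\frac{|Du|^2}{1+u^2}=\int_{\p O_j}\arctan(u)\,\p_nu\longrightarrow\int_{\p\Omega}\arctan(u)\,\p_nu .
\]
The last integral vanishes, because $u=0$ on $\cD$ and $\p_nu=0$ on $\cN$. So $u$ is constant, and the constant is zero since $\sigma(\cD)>0$. \qed

\begin{thebibliography}{99}

\bibitem{AM} E. Acerbi and G. Mingione, Gradient estimates for a class of parabolic systems, \emph{Duke Math. J.} 136 (2007), 285--320.

\bibitem{BG} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{BC} R. M. Brown and L. D. Croyle, Estimates for the $L^q$-mixed problem in $C^{1,1}$-domains, arXiv:1902.08843.

\bibitem{BW} S.-S. Byun and L. Wang, Elliptic equations with BMO coefficients in Reifenberg domains, \emph{Comm. Pure Appl. Math.} 57 (2004), 1283--1310.

\bibitem{CP} L. A. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.

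\bibitem{CDK} J. Choi, H. Dong, and D. Kim, Conormal derivative problems for stationary Stokes system in Sobolev spaces, \emph{Discrete Contin. Dyn. Syst.} 38 (2018), 2349--2374.

\bibitem{CDL} J. Choi, H. Dong, and Z. Li, Optimal regularity for a Dirichlet-conormal problem in Reifenberg flat domain, \emph{Appl. Math. Optim.} 83 (2021), 1547--1583.

\bibitem{DK} B. E. J. Dahlberg and C. E. Kenig, Hardy spaces and the Neumann problem in $L^p$ for Laplace's equation in Lipschitz domains, \emph{Ann. of Math.} 125 (1987), 437--465.

\bibitem{DL} H. Dong and Z. Li, The Dirichlet-conormal problem with homogeneous and inhomogeneous boundary conditions, arXiv:2003.10980.

\bibitem{DU} H. Dong and M. Ulmer, Nontangential maximal function estimates for the elliptic mixed boundary value problem with variable coefficients, arXiv:2603.10973.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

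\bibitem{JK} D. S. Jerison and C. E. Kenig, The Neumann problem on Lipschitz domains, \emph{Bull. Amer. Math. Soc.} 4 (1981), 203--207.

\bibitem{K} C. E. Kenig, \emph{Harmonic analysis techniques for second order elliptic boundary value problems}, CBMS Regional Conf. Ser. Math. 83, Amer. Math. Soc., 1994.

\bibitem{KL} R. Khandelwal and Z. Li, On the $W^{2,p}$ solvability for mixed boundary value problems, arXiv:2609.30090.

\bibitem{LMS} A. Lemenant, E. Milakis, and L. V. Spinolo, On the extension property of Reifenberg-flat domains, \emph{Ann. Acad. Sci. Fenn. Math.} 39 (2014), 51--71.

\bibitem{OB} K. A. Ott and R. M. Brown, The mixed problem for the Laplacian in Lipschitz domains, \emph{Potential Anal.} 38 (2013), 1333--1364.

\bibitem{Sav} G. Savar\'e, Regularity and perturbation results for mixed second order elliptic problems, \emph{Comm. Partial Differential Equations} 22 (1997), 869--899.

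\bibitem{Sh} E. Shamir, Regularization of mixed second-order elliptic problems, \emph{Israel J. Math.} 6 (1968), 150--168.

\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} 15 (1965), 189--258.

\bibitem{TOB} J. L. Taylor, K. A. Ott, and R. M. Brown, The mixed problem in Lipschitz domains with general decompositions of the boundary, \emph{Trans. Amer. Math. Soc.} 365 (2013), 2895--2930.

\bibitem{V} G. Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, \emph{J. Funct. Anal.} 59 (1984), 572--611.

\end{thebibliography}

\end{document}
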